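# Bar recursion realizes the full axiom of choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bar recursion is known to realize dependent choice and, in Krivine's classical realizability, a well-ordering of the reals. We show that the full axiom of choice is realized in the same model, by a closed λ-term with call/cc. The program is deterministic and sequential, and it uses no extra instruction. More generally, from any sentence φ of set theory we compute such a term, which realizes φ exactly when φ holds in the ground model. This determines the set theory of the Berardi–Bezem–Coquand model and of Streicher's stable model. It also gives programs for V = L, large cardinal axioms and the axiom of determinacy. In contrast, the non-extensional well-ordering principle fails in the Berardi–Bezem–Coquand model.

## 1. Introduction

Bar recursion gives a computational meaning to countable and dependent choice in classical logic [12, 1, 2]. Powell [11] unified its many variants. He closed by asking how to go beyond countable choice, for instance to

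∀f^{ℕ→ℕ} ∃x^ρ B(f,x) → ∃F ∀f B(f, F(f)).  (1)

The difficulty is that bar recursion fills in a choice function one argument at a time. This relies on a countable index set with decidable equality.

Classically, (1) produces discontinuous functionals, so F cannot be sought among the continuous ones. We therefore work in Krivine's classical realizability, which interprets all of ZF and in which functions are sets of pairs. The programs are *λc-terms*, that is, λ-terms with the control operator cc.

### Previous results

- Krivine [8] turned the calculus of Berardi, Bezem and Coquand into a realizability algebra, the *BBC algebra*. In it, closed λc-terms realize dependent choice, a well-ordering of ℝ, every true formula of analysis and, over L, the continuum hypothesis.
- Streicher [13] realized dependent choice in an algebra built from coherence spaces. He showed that this is not a forcing model, whereas its Scott-domain analogue collapses to the ground model because of parallel-or.
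- Fontanella and Geoffroy [3] realized forms of choice bounded by a cardinal, in algebras that depend on the cardinal.
- Krivine [9] gave the first program for the full axiom of choice (AC). He uses a generic extension of a specially built algebra, with new instructions for parallelism and fresh variables, and he expresses the hope for solutions "as simple as bar recursion or clock". His method covers axioms obtainable by forcing but, as he notes, not V = L.
- Krivine [5] posed the realization of measurable cardinals and of determinacy as an open problem. Hida [4] treated determinacy in finite-type arithmetic.

### New results

We change neither the algebra nor the interpretation of formulas.

**Theorem A.** *There is an algorithm that assigns to each sentence φ of set theory a closed λc-term θ_φ such that, in the BBC algebra over any ground model of ZF + DC,*

  *θ_φ realizes φ  ⟺  φ is true in the ground model.*

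*A sentence false in the ground model is realized by no closed λc-term. The same holds for every continuous algebra (Definition 1), including Streicher's.*

**Corollary B.** *In these algebras, over any ground model of ZFC, one closed λc-term realizes the full axiom of choice. Hence (1) and its analogues at all finite types are realized, the types being read as the function spaces of the model. Likewise V = L, GCH, "there is a measurable cardinal" and the axiom of determinacy each have a closed λc-term that realizes them over every ground model of ZF + DC in which they hold.*

Theorem A concerns the ordinary, extensional language of set theory. A realizability model also has non-extensional structure, notably its characteristic Boolean algebra ℷ2. Choice does not extend to that structure.

**Theorem C.** *In the BBC algebra, "ℷ2 cannot be well-ordered" is realized.*

The term θ_φ is obtained by the proofs-as-programs translation from a finite derivation, using the short programs displayed below. It combines bar recursion with unbounded search, and we make no claim about its efficiency.

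### Idea of the proof

Krivine [7] found an elementary extension of the ground model inside every realizability model. In [8] he showed that in the BBC model it contains all reals. We give a direct operational construction of such an inner model and show that it contains *all sets*.

Two ideas are involved. First, realizers of statements about the inner model can be interrupted, so a sequential program can run infinitely many of them fairly. Second, a terminating computation makes only one of countably many possible observations about its argument. However large a set is, countably many realizers of membership in it are therefore dense among all of them. Bar recursion can collect such a dense family. So we recurse over observations of realizers, and never over the index set of the choice problem.

## 2. Setting

We work in a ground model of ZF + DC.

### 2.1 Classical realizability

We recall the standard definitions [6; 9, §§1–2]. A *realizability algebra* has a set Λ of terms and a set Π of stacks. It has an application tu, a push t·π, continuations k_π ∈ Λ, and terms B, C, I, K, W, cc. Processes t ⋆ π are executed by these rules:

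    tu ⋆ π       ≻ t ⋆ u·π         I ⋆ t·π      ≻ t ⋆ π
    K ⋆ t·u·π    ≻ t ⋆ π           W ⋆ t·u·π    ≻ t ⋆ u·u·π
    C ⋆ t·u·v·π  ≻ t ⋆ v·u·π       B ⋆ t·u·v·π  ≻ t ⋆ uv·π
    cc ⋆ t·π     ≻ t ⋆ k_π·π       k_π ⋆ t·ρ    ≻ t ⋆ π

The *pole* ⫫ is a set of processes closed under backward execution. λ-terms are translated into combinators so that (λx.t) ⋆ u·π ≻ t[u/x] ⋆ π. Parameters from Λ are substituted after translation. We write n for the Church numeral σⁿ0, where σ is the successor term.

Formulas are built with ⊤, ⊥, → and ∀ from three relations: ∉, ⊆, and the negation ε̸ of a non-extensional membership ε. Every definable function of the ground model may be used as a function symbol. A closed formula A, with arbitrary sets as parameters, has a *falsity value* ‖A‖ ⊆ Π. We write t ⊩ A if t ⋆ π ∈ ⫫ for all π ∈ ‖A‖. The clauses are:

- ‖⊤‖ = ∅ and ‖⊥‖ = Π;
- ‖y ε̸ a‖ = {π ∈ Π : (y,π) ∈ a};
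- ‖A → B‖ = {t·π : t ⊩ A, π ∈ ‖B‖};
- ‖∀x A(x)‖ = ⋃_a ‖A(a)‖.

We will not need the recursive clauses for ∉ and ⊆. The formulas y ε a and y ∈ a are the negations of y ε̸ a and y ∉ a. Extensional equality x ≃ y means x ⊆ y ∧ y ⊆ x. A *sentence of set theory* is one written with ∉ and ⊆ only. Put dom a = {y : (y,π) ∈ a for some π ∈ Π}.

Call a formula *realized* if a closed λc-term realizes its universal closure. We use two standard facts [6; 9, §2]. Their proofs need no choice in the ground model (see also [10]).

**Adequacy.** A classical derivation from realized formulas effectively yields a closed λc-term realizing its conclusion.

**Soundness.** The axioms of the theory ZF_ε, which proves ZF for ∈ and ≃, are realized by explicit terms independent of the algebra. They include ε-induction, comprehension and collection for all formulas, and the equivalences

x ∈ y ↔ (∃u ε y) x ≃ u,  x ⊆ y ↔ (∀u ε x) u ∈ y.  (2)

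We may add a predicate P(x̄) with any definable falsity values. It can be read as the formula ∅ ε̸ g(x̄), where g(x̄) = {∅} × ‖P(x̄)‖, so the axiom schemes apply to it.

### 2.2 Continuous algebras

Let **O** be the set of realizers of ⊥. Its members realize every formula. Write t ≈ u if t ⋆ π ∈ ⫫ ⟺ u ⋆ π ∈ ⫫ for all π.

**Definition 1.** An algebra is *continuous* if it satisfies the following conditions.

**(C0)** The pole is also closed under forward execution, and no closed λc-term lies in O.

**(C1)** There is a closed λ-term nf, with nf ψ i ≈ ψ i for all terms ψ and numerals i, such that every sequence (ξ_i) of terms has a *limit*. A limit is a term f such that:
- f i ≈ ξ_i for all i;
- whenever Qf ∈ O, there is k such that Q(nf ψ) ∈ O for every ψ with ψ i ≈ ξ_i for all i < k.

**(C2)** There are sets U_0, U_1, … ⊆ Λ such that, whenever Qξ ∈ O, some U_n contains ξ and satisfies Qξ′ ∈ O for all ξ′ ∈ U_n.

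Condition (C1) is the usual hypothesis for bar recursion. Condition (C2) says that countably many observations suffice.

By (C0), we have (λx.t)u ≈ t[u/x], and t ≈ u implies tv ≈ uv. Also, t ⊩ A → B if and only if tu ⊩ B for all u ⊩ A. We use these facts without comment.

The **BBC algebra** [8, §1] is defined as follows. Its terms are generated by application from:

- B, C, I, K, W, cc and an abort instruction A;
- inert constants p, q_0, …, q_m;
- an *oracle* constant ⋀_i η_i for each sequence (η_i) of previously constructed terms not containing p, q_0, …, q_m.

Stacks are finite lists of terms, and π_0 is the empty stack. Continuations are the terms k_{π_0} = A and k_{t·π} = C(B(CB)) t k_π, or any fixed combinatory form of λx.k_π(xt). The rule for k_π is replaced by the rules

    A ⋆ t·π ≻ t ⋆ π_0          ⋀_i η_i ⋆ n·π ≻ η_n ⋆ π.

Execution is deterministic. The pole consists of the processes that reach some p ⋆ π. By [8, Lemma 5], t ∈ O if and only if t ⋆ π_0 ∈ ⫫. Oracles serve only in correctness proofs and do not occur in our programs.

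**Streicher's algebra** [13] has Λ = D and Π = D^ω. Here D ≅ Σ^{D^ω} is the canonical solution in coherence spaces, and Σ = {⊥,⊤}. The pole is given by t(π) = ⊤.

**Proposition 2.** *Both algebras are continuous. In the BBC algebra one can take nf = I.*

*Proof for the BBC algebra.* Condition (C0) holds because execution is deterministic and never creates p.

Condition (C1) is essentially [8, Theorem 8], and we recall the argument. Let η_i be ξ_i with p, q_0, …, q_m abstracted, and put

f = C(…(C(C(⋀_i η_i) p) q_0)…) q_m.

Then f ⋆ i·π executes to ξ_i ⋆ π. On a stack that does not begin with a numeral, f gets stuck without reaching p.

Suppose Qf ⋆ π_0 reaches p. Let k exceed every numeral passed to an oracle in this run, and let ψ i ≈ ξ_i for i < k. We claim that if P is a process of the run, and P′ results from P by replacing some occurrences of f by ψ, then P′ ∈ ⫫. We use backward induction along the run. The claim is clear for the last process.

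- If the head term of P is a replaced occurrence, then P = f ⋆ i·π with i < k, and P′ = ψ ⋆ i·π′. The process ξ_i ⋆ π occurs later in the run. So ξ_i ⋆ π′ ∈ ⫫, and hence P′ ∈ ⫫.
- Otherwise the same rule applies to P and P′, since numerals do not contain f. The resulting processes are related in the same way.

Applying the claim to Iψ in place of ψ gives (C1).

For (C2), define equivalence relations ≡_k by recursion on k. Let ξ ≡_k ξ′ if ξ′ results from ξ by replacing each oracle occurrence ⋀η_i by some ⋀η′_i with η_i ≡_{k−1} η′_i for all i < k. For k = 0 this last condition is vacuous. Extend ≡_k componentwise to processes. The relation ≡_{k+1} refines ≡_k. Each class is described by a finite labelled tree, so we can enumerate all classes of terms, for all k, as U_0, U_1, ….

It suffices to show that if P reaches p, then for some k every P′ ≡_k P reaches p. We use induction on the length of the run. If P has head p, take k = 0. Otherwise let k work for the successor of P. If the first step is not an oracle call, k also works for P. If it is an oracle call at n, then max(k,n) + 1 works, because a numeral is equivalent only to itself.

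*Proof for Streicher's algebra.* The domain D is a λ-model with continuous application and countably many compact elements. Execution preserves the value t(π), and ≈ is equality. The set O = {⊤_D} is Scott open and contains no closed λc-term [13, §1]. This gives (C0). For (C2), take the upper cones of the compact elements.

For (C1), put ⟨a,b⟩ = λz.zab, and define λ-terms by

    list ψ n = ⟨ψ n, list ψ (σn)⟩
    get l n  = n (λx. x(KI)) l K
    nf ψ     = get (list ψ 0).

The elements l_k = ⟨ξ_0, ⟨…, ⟨ξ_{k−1}, ⊥_D⟩…⟩⟩ form a chain. Put f = get(sup l_k), so that f i = ξ_i. If Qf ∈ O, then Q(get l_k) ∈ O for some k. If ψ i = ξ_i for i < k, then nf ψ ⊒ get l_k, and so Q(nf ψ) ∈ O. ∎

From now on, fix a continuous algebra. Each displayed program equation defines a closed λ-term. Recursive equations are solved with Turing's fixed-point combinator.

## 3. Fair search without parallelism

Call a term g *safe* if gr ∈ O for every r ∈ O. Call it *decisive* if gr ∈ O for every r ∈ Λ. Informally, a safe term either succeeds or passes control to its argument. Define

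- 𝒮 = {d : d n is safe for every n};
- ℱ = {d ∈ 𝒮 : d n is decisive for all sufficiently large n};
- ℋ = {h : hd ∈ O for all d ∈ ℱ};
- ℋ⁺ = {h : hd ∈ O for all d ∈ 𝒮}.

Thus ℱ ⊆ 𝒮 and ℋ⁺ ⊆ ℋ, and all four sets are closed under ≈. One can think of d ∈ 𝒮 as a search run with time limit n. It lies in ℱ if it eventually succeeds.

Fix a λ-term lt such that, for numerals i and n, lt i n a b ≈ a if i < n, and lt i n a b ≈ b otherwise. Define:

    χ n f z i    ≈ lt i n (f i) z
    idle n       ≈ I
    (d ⊗ e) n r  ≈ d n (e n r)
    loop n d     ≈ d n (loop (σn) d)                     run = loop 0
    aux i f n r  ≈ lt i n (f i n (aux (σi) f n r)) r     all = aux 0
    clock h n r  ≈ h (nf (χ n idle (K r)))

Let ι be a limit of the constant sequence I, I, …. Both idle and ι belong to 𝒮. The term ι is used only in proofs.

**Lemma 3.**

(a) *run ∈ ℋ.*

(b) *If d, e ∈ 𝒮, then d ⊗ e ∈ 𝒮. If moreover d or e is in ℱ, then d ⊗ e ∈ ℱ.*

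(c) *If f i ∈ 𝒮 for every i, then* all f ∈ 𝒮. *If moreover some f j ∈ ℱ, then* all f ∈ ℱ.

(d) *If h ∈ ℋ, then* clock h ∈ 𝒮. *If moreover hι ∈ O, then* clock h ∈ ℱ. *In particular,* clock h ∈ ℱ *for every h ∈ ℋ⁺.*

*Proof.* (a) Let d ∈ ℱ, and let d n be decisive. Then loop n d ∈ O. Every d i is safe, so downward induction gives loop 0 d ∈ O.

(b) A composite of two safe terms is safe. It is decisive if either factor is.

(c) If r ∈ O, then aux n f n r ≈ r lies in O, and downward induction gives aux 0 f n r ∈ O. Now let f j ∈ ℱ. For all large n we have j < n and f j n is decisive. Then aux j f n r ∈ O for every r, and downward induction applies again.

(d) Put ψ = χ n idle (Kr). Then ψ i ≈ I for i < n, and ψ i ≈ Kr for i ≥ n. If r ∈ O, then nf ψ ∈ ℱ, so h(nf ψ) ∈ O. Thus clock h n is safe.

If hι ∈ O, take k from (C1) with Q = h. For n ≥ k we get h(nf ψ) ∈ O whatever r is. Thus clock h n is decisive. ∎

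## 4. A copy of the ground model

For each formula φ(x̄) of the ground model, introduce a predicate [φ(x̄)] with these falsity values:

- ‖[φ(ā)]‖ = {d·π : d ∈ ℱ, π ∈ Π} if φ(ā) is true;
- ‖[φ(ā)]‖ = {d·π : d ∈ 𝒮, π ∈ Π} if φ(ā) is false.

So the realizers of [φ(ā)] form the set ℋ in the first case and ℋ⁺ in the second. The brackets play the role of Krivine's ultrafilter [7], and the next lemma is the corresponding Łoś theorem.

**Lemma 4.** *If ∀x̄ φ is true, then* run ⊩ ∀x̄ [φ]. *Moreover, the following are realized:*

 [⊥] ↔ ⊥,  [∀x φ] ↔ ∀x [φ],  [φ → ψ] ↔ ([φ] → [ψ]).

*Proof.* The first assertion is Lemma 3(a). The term λh. h idle realizes [⊥] → ⊥, and the converse is logically valid. Since ℱ ⊆ 𝒮, the formulas [∀x φ] and ∀x [φ] have the same falsity value.

Next we show

λg h d. g (clock h ⊗ d) ⊩ [φ → ψ] → [φ] → [ψ].

Let g ⊩ [φ → ψ] and h ⊩ [φ]. Let d ∈ 𝒮, with d ∈ ℱ if ψ is true. Then e = clock h ⊗ d lies in 𝒮. If φ → ψ is false, then g ∈ ℋ⁺, so ge ∈ O. If it is true, then φ is false or ψ is true. Hence clock h ∈ ℱ or d ∈ ℱ. So e ∈ ℱ and ge ∈ O.

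Finally we show

λg d. g (λc. run (d ⊗ c)) d ⊩ ([φ] → [ψ]) → [φ → ψ].

Let g ⊩ [φ] → [ψ], and put h = λc. run (d ⊗ c).

- If φ → ψ is true, we are given d ∈ ℱ. Then h ∈ ℋ⁺, so h ⊩ [φ]. Hence gh ∈ ℋ and ghd ∈ O.
- If φ → ψ is false, we are given d ∈ 𝒮. Then h ∈ ℋ, so h ⊩ [φ] because φ is true. Since ψ is false, gh ∈ ℋ⁺ and ghd ∈ O. ∎

Write x ∈* y for [x ∈ y], and x =* y for [x = y]. By Lemma 4, the brackets commute with all connectives and quantifiers. So, when reasoning from realized formulas, we may use that the structure M* given by ∈* and =* satisfies every sentence true in the ground model. This includes the equality axioms.

Say that *a presents b* if the following holds:

a ◁ b :≡ ∀x ( x ∈* b ↔ ∃y (y ε a ∧ y =* x) ).

**Lemma 5.** *There is a function symbol E such that E(b) ◁ b is realized.*

*Proof.* Put

E(b) = {(y, h·π) : y ∈ b ∪ {∅}, h ⊩ [y ∈ b], π ∈ Π}.

Then ‖y ε̸ E(b)‖ ⊆ ‖¬[y ∈ b]‖, with equality when y ∈ b ∪ {∅}. Let j(x,b) be x if x ∈ b, and ∅ otherwise. Then I realizes both

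¬[y ∈ b] → y ε̸ E(b)  and  j(x,b) ε̸ E(b) → ¬[j(x,b) ∈ b].

Now reason from realized formulas. By the first of these, y ε E(b) implies y ∈* b. Conversely, suppose x ∈* b. Lemma 4 gives j(x,b) =* x and j(x,b) ∈* b. By the second formula, j(x,b) ε E(b). ∎

The main step of the paper is the converse: every a presents some b.

## 5. Every set presents an element of M*

### 5.1 Bar recursion

Define yes x d a b ≈ a x d and no g a b ≈ b g. Let X_0, X_1, … be arbitrary subsets of Λ × Λ. An *answer at n* is a term v of one of two kinds:

- *positive*: v ≈ yes ξ d, where (ξ,d) ∈ X_n;
- *negative*: v ≈ no g, where g ξ d ∈ O for all (ξ,d) ∈ X_n.

A *table* is a term s such that s n is an answer at n for every n. Define:

    em κ       ≈ no (λx d. κ (no (λx′ d′. κ (yes x′ d′))))
    bar Q n s  ≈ Q (nf (χ n s (em (λv. bar Q (σn) (χ n s v)))))
    decide Q   ≈ bar Q 0 I

This is modified bar recursion applied to excluded middle. The terms do not depend on the sets X_n. The correctness proof is the standard one [1, 2, 8, 11].

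**Lemma 6.** *If Qs ∈ O for every table s, then* decide Q ∈ O.

*Proof.* First suppose that κv ∈ O for every answer v at n. Then no (λx′d′. κ(yes x′d′)) is an answer at n, so κ sends it into O. It follows that em κ is a negative answer at *every* index.

Call (n,s) *bad* if s i is an answer at i for all i < n, but bar Q n s ∉ O. If (n,s) is bad, then (n+1, χ n s v) is bad for some answer v at n. For otherwise the previous paragraph applies to κ = λv. bar Q (σn)(χ n s v). The argument of Q in the equation for bar Q n s is then a table, so bar Q n s ∈ O.

Suppose (0,I) is bad. By DC there are answers v_n at n and bad pairs (n,s_n), with s_0 = I and s_{n+1} = χ n s_n v_n. Note that s_n i ≈ v_i for i < n. A limit f of (v_n) is a table, so Qf ∈ O. Take k from (C1). Then Q(nf(χ k s_k z)) ∈ O for every z. Hence bar Q k s_k ∈ O, a contradiction. ∎

### 5.2 The main program

**Theorem 7.** *The formula ∀a ∃b (a ◁ b) is realized.*

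*Proof.* By Lemma 4 and classical logic, a ◁ b follows from the two formulas

 In(a,b) :≡ ∀y ( y ε a → [y ∈ b] ),

 Out(a,b) :≡ ∀x ( ∀y (y ε a → [y ≠ x]) → [x ∉ b] ).

It therefore suffices to realize ∀a ¬∀b (In(a,b) → Out(a,b) → ⊥). We show that the following term `full` does so.

    in s ξ c   ≈ ξ (run (c ⊗ all (λn. s n (λz d. idle) (λg. clock (g ξ)))))
    out s k c  ≈ run (c ⊗ all (λn. s n (λz d. d ⊗ clock (k z)) (λg. idle)))
    full q     ≈ decide (λs. q (in s) (out s))

Fix a set a and a term q ⊩ ∀b (In(a,b) → Out(a,b) → ⊥). Let R_y be the set of realizers of y ε a, and let Z = ⋃_y R_y ⊆ Λ. Every ξ ∈ Z is safe, since members of O realize y ε̸ a. With U_n as in (C2), put

X_n = { (ξ,d) ∈ Z × 𝒮 : ξ ∈ U_n or d ∈ ℱ }.

By Lemma 6, it is enough to find, for each table s, a set b such that

in s ⊩ In(a,b)  and  out s ⊩ Out(a,b).

Fix a table s. For each n, choose one description of s n as an answer: either yes ξ_n d_n or no g_n. Call n positive or negative accordingly. The definition of X_n gives two facts.

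**(+)** If n is positive, then ξ_n ∈ Z and d_n ∈ 𝒮. Moreover ξ_n ∈ U_n or d_n ∈ ℱ.

**(−)** If n is negative, then g_n ξ ∈ ℋ for all ξ ∈ Z. Moreover g_n ξ ∈ ℋ⁺ for all ξ ∈ Z ∩ U_n.

In the ground model, define

b = { y ∈ dom a : there is ξ ∈ R_y such that every n with ξ ∈ U_n is positive }.

*Verification of In.* Let ξ ∈ R_y. Let c ∈ 𝒮, with c ∈ ℱ if y ∈ b. We must show that in s ξ c ∈ O.

If y ∉ dom a, then every term realizes y ε̸ a. So ξ is decisive and we are done.

Suppose y ∈ dom a. Since ξ is safe, it suffices to show that the argument of run lies in ℱ. The n-th component under `all` is idle if n is positive, and clock(g_n ξ) if n is negative. These lie in 𝒮 by (−) and Lemma 3(d). By Lemma 3(b,c), it remains to show that c or some component lies in ℱ.

If y ∈ b, then c ∈ ℱ. If y ∉ b, then the definition of b gives a negative n with ξ ∈ U_n. By (−), g_n ξ ∈ ℋ⁺, and so clock(g_n ξ) ∈ ℱ.

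*Verification of Out.* Let k ⊩ ∀y (y ε a → [y ≠ x]). Then

kξ ∈ ℋ for all ξ ∈ Z,  and  kξ ∈ ℋ⁺ for all ξ ∈ R_x.  (3)

Let c ∈ 𝒮, with c ∈ ℱ if x ∉ b. We must show that out s k c ∈ O. The n-th component under `all` is d_n ⊗ clock(kξ_n) if n is positive, and idle if n is negative. These lie in 𝒮 by (+) and (3). Again it remains to show that c or some component lies in ℱ.

If x ∉ b, then c ∈ ℱ. Suppose x ∈ b, and let ξ ∈ R_x witness this. By (3), kξι ∈ O. Apply (C2) to Q = λz. kzι. We obtain n such that

ξ ∈ U_n,  and  kξ′ι ∈ O for all ξ′ ∈ U_n.

By the choice of ξ, this n is positive. By (+), either d_n ∈ ℱ or ξ_n ∈ U_n. In the second case, kξ_n ∈ ℋ and kξ_nι ∈ O, so clock(kξ_n) ∈ ℱ by Lemma 3(d). In both cases the n-th component lies in ℱ. ∎

## 6. Proof of Theorem A

It remains to identify the extensional universe with M*. This is a Mostowski collapse argument, which we carry out without assuming extensionality for ε.

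Read the bounded quantifiers as Krivine does:

(∀u ε x) A :≡ ∀u (¬A → u ε̸ x),  (∃u ε x) A :≡ ¬∀u (A → u ε̸ x).

Their falsity values depend only on the values ‖A(u)‖ for u ∈ dom x. We can therefore define a predicate x ∼ y by giving it the falsity value of

(∀u ε x)(∃v ε E(y)) u ∼ v ∧ (∀v ε E(y))(∃u ε x) u ∼ v.  (4)

This is a legitimate recursion in the ground model. The value at (x,y) depends only on the values at the pairs in the set dom x × dom E(y), and the rank of the first coordinate decreases. The equivalence of x ∼ y with (4) is realized by I in both directions.

**Lemma 8.** *The following are realized.*

(i) *If x ∼ y and y =\* y′, then x ∼ y′.*

(ii) *If x ∼ y and x′ ∼ y′, then x ≃ x′ ↔ y =\* y′.*

(iii) *If x ∼ y and x′ ∼ y′, then x ∈ x′ ↔ [y ∈ y′] and x ⊆ x′ ↔ [y ⊆ y′].*

(iv) *∀x ∃y x ∼ y.*

(v) *∀y ∃x x ∼ y.*

*Proof.* By adequacy, we may reason classically from ZF_ε, Lemmas 4 and 5, Theorem 7 and (4). Say that a and a′ *match* if every ε-element of either is =* to an ε-element of the other. If a ◁ y and a′ ◁ y′, extensionality in M* shows that a and a′ match exactly when y =* y′.

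(i) Use ε-induction on x. The sets E(y) and E(y′) match. By the induction hypothesis, we may replace E(y) by E(y′) in (4).

(ii) Use ε-induction on x, for all x′, y, y′ at once. By (2), x ≃ x′ says that every ε-element of either set is ≃ to an ε-element of the other. By (4), the relation ∼ is total in both directions between the ε-elements of x and those of E(y). The same holds for x′ and E(y′). By the induction hypothesis, these correspondences carry ≃ to =*, and conversely. So x ≃ x′ holds exactly when E(y) and E(y′) match, that is, when y =* y′.

(iii) By (2), (4), (ii) and Lemma 5,

x ∈ x′ ↔ (∃u ε x′) x ≃ u ↔ (∃v ε E(y′)) y =* v ↔ y ∈* y′.

Consequently

x ⊆ x′ ↔ (∀u ε x) u ∈ x′ ↔ (∀v ε E(y)) v ∈* y′ ↔ [y ⊆ y′].

(iv) Use ε-induction on x. The induction hypothesis, collection and comprehension give a set a with

(∀u ε x)(∃v ε a) u ∼ v  and  (∀v ε a)(∃u ε x) u ∼ v.

By Theorem 7, a ◁ y for some y. Then a and E(y) match, and (i) gives x ∼ y.

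(v) Call y *named* if x ∼ y for some x. By (i), this property respects =*. If every v ∈* y is named, then y is named: collection over E(y), followed by comprehension, gives an x satisfying (4).

Suppose y_0 is not named. In M*, take a transitive set z with y_0 ∈* z. By comprehension, form a = {v ε E(z) : v is not named}. By Theorem 7, a ◁ b for some b. The elements of b in M* are exactly the unnamed elements of z, and y_0 is one of them.

Foundation in M* gives a minimal element y of b. Every v ∈* y lies in z but not in b, so it is named. Hence y is named, a contradiction. ∎

*Proof of Theorem A.* For each formula φ(x_1,…,x_n) of set theory, we derive

x_1 ∼ y_1 ∧ … ∧ x_n ∼ y_n → ( φ(x̄) ↔ [φ(ȳ)] )

by induction on φ. The atomic cases come from Lemma 8(iii). The connectives are handled by Lemma 4. The quantifier is handled by Lemma 4 and Lemma 8(iv,v).

This derivation is computed from φ. It uses only formulas whose realizers are displayed above or are the standard realizers of ZF_ε. These realizers depend neither on the ground model nor, apart from the term nf, on the algebra. For a sentence φ, adequacy therefore computes a closed λc-term

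t_φ ⊩ [φ] → φ.

Put **θ_φ = t_φ run**.

If φ is true, then run ⊩ [φ], so θ_φ ⊩ φ. If φ is false, then θ_{¬φ} ⊩ ¬φ. A closed λc-term θ realizing φ would then give θ_{¬φ}θ ∈ O, contrary to (C0). Proposition 2 completes the proof. ∎

Corollary B follows by applying Theorem A to the sentences listed there.

By adequacy, θ_φ can be substituted for a true axiom φ in any proof. Witness extraction is unchanged, because the algebra is unchanged. Specifically, in the BBC algebra, a closed λc-term realizing "there is an integer n with f(n) = 1" computes such an n [8, Proposition 4]. Proofs in ZFC are thus translated, axiom by axiom, into sequential λc-programs.

## 7. Proof of Theorem C

We recall some notation from [9, §2].

- The set ℷ2 is {0,1} × Π. Quantification over its ε-elements is equivalent to the quantifier given by ‖∀α^{ℷ2} A(α)‖ = ‖A(0)‖ ∪ ‖A(1)‖.
- Outside brackets, ‖a ≠ b‖ is Π if a = b, and ∅ otherwise. The negation of this formula is Leibniz equality.
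- The Boolean operations on {0,1} make ℷ2 a Boolean algebra with respect to Leibniz equality.

In the BBC algebra, "ℷ2 is atomless" is realized [8, Corollary 7].

A well-ordering of ℷ2 would have a rank function [7], which sends distinct elements to extensionally distinct ordinals. Composing it with ∼ gives a relation R(α,x) that is total on ℷ2 and satisfies

Inj :≡ ∀α^{ℷ2} ∀α′^{ℷ2} ∀x ∀x′ ( R(α′,x′) → R(α,x) → α′ ≠ α → [x′ ≠ x] ).

We refute this for an arbitrary formula R with parameters. Put

Low(β) :≡ ∀α^{ℷ2} ∀x ( R(α,x) → [α = 1] → β∧α ≠ β → ⊥ ).

**Claim.** *Inj → ¬∀β^{ℷ2} ([β = 1] → Low(β) → ⊥) is realized.*

The claim implies the theorem. Reasoning from realized formulas, it gives β with [β = 1] such that β ≤ α whenever [α = 1]. By Lemma 4, β ≠ 0. Since ℷ2 is atomless, there is γ with 0 < γ < β. The term run realizes ∀γ^{ℷ2} [γ = 1 ∨ 1−γ = 1], so [γ = 1] or [1−γ = 1] holds. Hence β ≤ γ or β ≤ 1−γ, and both are impossible.

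*Proof of the claim.* The realizer is λu q. decide (λs. q (one s) (low u s)), where

    one s c        ≈ run (c ⊗ all (λn. s n (λz d. d) (λg. idle)))
    low u s ξ h r  ≈ run (clock h ⊗ all (λn. s n (λz d. d ⊗ clock (u z ξ r))
                                                 (λg. clock (g ξ))))

Fix the parameters of R, and let u ⊩ Inj. For α ∈ {0,1}, let Z_α be the set of terms that realize R(α,x) for some x. Put

X_n = { (ξ,d) ∈ (Z_0 ∪ Z_1) × 𝒮 : ξ ∈ Z_1 ∩ U_n or d ∈ ℱ }.

Given a table s, choose ξ_n, d_n and g_n as before. Let β = 1 if ξ_n ∈ Z_1 for all positive n, and let β = 0 otherwise. By Lemma 6, it suffices to show that one s ⊩ [β = 1] and low u s ⊩ Low(β).

For the first, note that if β = 1 we are given c ∈ ℱ. If β = 0, then some positive n has d_n ∈ ℱ. Lemma 3 applies in both cases.

For the second, let ξ ⊩ R(α,x), h ⊩ [α = 1] and r ⊩ β∧α ≠ β. We first check that all components lie in 𝒮.

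For negative n we have g_n ξ ∈ ℋ, by the definition of X_n. For positive n we have uξ_nξr ∈ ℋ. This is clear if r ∈ O, since r then realizes every formula. If r ∉ O, then β = 1 and α = 0. So ξ_n ∈ Z_1, and r realizes 1 ≠ 0, as every term does.

It remains to find a member of ℱ. If α = 0, then clock h ∈ ℱ. If α = 1, then r ∈ O, so uξξr ⊩ [x ≠ x] and uξξrι ∈ O. By (C2), there is n such that ξ ∈ U_n and uzξrι ∈ O for all z ∈ U_n.

- If n is negative, then g_n ξ ∈ ℋ⁺, because ξ ∈ Z_1 ∩ U_n. So clock(g_n ξ) ∈ ℱ.
- If n is positive, then d_n ∈ ℱ or ξ_n ∈ U_n. In the latter case, clock(uξ_nξr) ∈ ℱ.

By Lemma 3, low u s ξ h r ∈ O. ∎
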